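\documentclass[12pt]{article}

\title{Differentiability of Fractional L\'evy Processes\\ on Compact Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary compact set $E$ of times, explicit criteria are given for a fractional L\'evy process to be differentiable at every point of $E$, and at some point of $E$. If $E$ is a single point, both reduce to the finite variation criterion of Bender, Lindner and Schicks. The first criterion is necessary and sufficient for every driving process. The second is always necessary, and is sufficient under a bound on the drift of the small jumps, which is shown to be sharp. In particular, we determine which symmetric fractional L\'evy processes are nowhere differentiable.
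\end{abstract}

\section{Introduction}

Fractional L\'evy processes share their covariance with fractional Brownian motion, but their paths can be much smoother. Let $d\in(0,1/2)$ and put
$$\alpha:=\frac1{1-d}\in(1,2).$$
Bender, Lindner and Schicks~\cite{BLS}, Theorem~2.1, proved that the non-anticipative fractional L\'evy process $M_d$ has finite variation if and only if the Gaussian variance $\sigma$ and the L\'evy measure $\nu$ of the driving process satisfy
\begin{equation}\label{FV}
\sigma=0\qquad\text{and}\qquad\int_{-1}^1|x|^\alpha\,\nu(\dd x)<\infty .
\end{equation}
They also showed that \eqref{FV} is equivalent to differentiability at a fixed time, either almost surely or with positive probability. The necessity of \eqref{FV} for finite variation goes back to Basse and Pedersen~\cite{BP}. Basse-O'Connor and Rosi\'nski~\cite{BR} later treated finite variation for general mixed moving averages.

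These results describe the path at a typical time. They do not say which sets are free of singularities when \eqref{FV} holds, or whether any point of differentiability survives when it fails. The closest work on exceptional times is the multifractal analysis of Balan\c ca~\cite{Bal} and Neuman~\cite{Ne}, who express the dimensions of the level sets of H\"older-type exponents through the Blumenthal--Getoor index. Such exponents cannot decide differentiability when the index equals $\alpha$, and the dimension of a random set does not determine which sets it meets. For fractional Brownian motion, related questions about fast and slow points are studied in \cite{KPX,EL,KL}.

We give two tests which apply to an arbitrary compact set $E$ and need no regularity of $\nu$. Differentiability at every point of $E$ is decided by the measure of the neighbourhoods of $E$. Differentiability at some point of $E$ is governed by a Frostman condition. Both tests are exact at the critical dimension.

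We now fix the notation. Let $L$ be a two-sided L\'evy process on a complete probability space, with characteristic triplet $(\sigma,\nu,\gamma)$. Except in Section~5, $L(1)$ is centered and square integrable. We use the continuous version
\begin{equation}\label{defM}
M_d(t)=\frac1{\Gamma(d)}\int_\bR\big[(t-s)_+^{d-1}-(-s)_+^{d-1}\big]L(s)\,\dd s,\qquad t\in\bR,
\end{equation}
from Marquardt~\cite{Ma}, Theorem~3.4. Let $D$ be the random set of times at which $M_d$ has a finite derivative, and $D^-$ the set of times at which it has a finite left derivative. Events such as $\{D\cap E\ne\emptyset\}$ are measurable by the projection theorem. We write $|A|$ for the Lebesgue measure of $A\subset\bR$ and $A^{(r)}$ for its closed $r$-neighbourhood. For $0<x,r\le1$ put
$$\bar\nu(x):=\nu(\{|y|>x\}),\qquad m(x):=\int_{x<|y|\le1}y\,\nu(\dd y),$$
\begin{equation}\label{defG}
G(r):=\int_{r^{1-d}}^1\min\big\{x^{\alpha-1}\bar\nu(x),\ \bar\nu(x)^{1-d}\big\}\,\dd x .
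\end{equation}

The results for $M_d$ are stated in Section~2 and proved in Section~3. Section~4 carries them over to the well-balanced process, and Section~5 to Riemann--Liouville integrals of L\'evy processes without moment assumptions.

\section{Main results}

The first theorem identifies the compact sets on which the whole path is differentiable.

\begin{theorem}\label{thm-all}
Let $E\subset\bR$ be non-empty and compact. The following are equivalent:\\
(a) Almost surely, $M_d$ is differentiable at every $t\in E$ which is not a jump time of $L$.\\
(a') With positive probability, $M_d$ is differentiable at every $t\in E$.\\
(b) Almost surely, $M_d$ is differentiable from the left at every $t\in E$.\\
(b') With positive probability, $M_d$ is differentiable from the left at every $t\in E$.\\
(c) $\sigma=0$, and $E$ is a countable union of sets $A$ satisfying
\begin{equation}\label{thin}
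\int_{-1}^1\big|A^{(|x|^\alpha)}\big|\,\nu(\dd x)<\infty .
\end{equation}
If these conditions hold and $\nu(\bR)=\infty$, then $E\subset D$ almost surely.
\end{theorem}

One implication of the second theorem uses the condition
\begin{equation}\label{B}
m(x)=o(x^{1-\alpha}),\qquad x\downarrow0 .
\end{equation}
It holds if $\nu$ is symmetric. It also holds if $\bar\nu(x)=o(x^{-\alpha})$, and in particular under \eqref{FV}.

\begin{theorem}\label{thm-some}
Let $E\subset\bR$ be non-empty and compact. Consider the statements:\\
(a) Almost surely, $M_d$ is differentiable at some $t\in E$.\\
(a') With positive probability, $M_d$ is differentiable at some $t\in E$.\\
(b) With positive probability, $M_d$ is differentiable from the left at some $t\in E$.\\
(c) $\sigma=0$, and there is a probability measure $\mu$ on $E$ such that, for every $c>0$,
\begin{equation}\label{frost}
\sup_{t\in\bR}\mu([t,t+r])=O\big(e^{-cG(r)}\big),\qquad r\downarrow0 .
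\end{equation}
Then $(a)\Rightarrow(a')\Rightarrow(b)\Rightarrow(c)$. Under \eqref{B}, all four are equivalent.
\end{theorem}

\begin{remark}\label{rem-point}
{\rm The function $G$ is bounded exactly when the integral in \eqref{FV} is finite; see \eqref{GG} below. Hence for $E=\{0\}$ condition (c) of either theorem is \eqref{FV}, and we recover the equivalence of (c), (c'), (d) and (e) in \cite{BLS}, Theorem~2.1. Further, the left side of \eqref{frost} is at least a constant times $r$, so \eqref{frost} forces $G(r)=o(\log(1/r))$. This fails if $\liminf_{x\downarrow0}x^\alpha\bar\nu(x)>0$. Theorem~\ref{thm-some} is therefore an equivalence whenever $x^\alpha\bar\nu(x)$ has a limit in $[0,\infty]$.}
\end{remark}

For intervals we obtain a test for nowhere differentiability.

\begin{corollary}\label{cor}
Consider the condition
\begin{equation}\label{log}
\sigma=0\qquad\text{and}\qquad\int_x^1\bar\nu(y)^{1-d}\,\dd y=o\big(\log(1/x)\big),\quad x\downarrow0 .
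\end{equation}
(a) If \eqref{log} fails, then almost surely $M_d$ is nowhere differentiable, even from the left.\\
(b) If \eqref{log} and \eqref{B} hold, then $\dim_H(D\cap E)=\dim_HE$ almost surely, for each compact $E$. If in addition \eqref{FV} fails, then $D$ is almost surely a Lebesgue null set with Hausdorff dimension one in every interval.
\end{corollary}

\begin{remark}
{\rm Let $\sigma=0$. If $E$ is the middle-thirds Cantor set and $q=\log2/\log3$, then by Baire's theorem condition (c) of Theorem~\ref{thm-all} reads $\int_{-1}^1|x|^{\alpha(1-q)}\nu(\dd x)<\infty$.

Next let $\bar\nu(x)\asymp x^{-\alpha}(\log(1/x))^{-p}$. Then $M_d$ has finite variation for $p>1$ and is nowhere differentiable for $p\le0$. For $0<p\le1$ it is differentiable on a null set of dimension one. When $p=1$, the set $D$ meets $E$ if and only if $E$ carries a probability measure with $\sup_t\mu([t,t+r])=O((\log(1/r))^{-c})$ for every $c$.}
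\end{remark}

One would like to drop \eqref{B} from Theorem~\ref{thm-some}. The resulting statement is false, and $o$ cannot even be replaced by $O$.

\begin{proposition}\label{prop-sharp}
Let $G^*(r)\uparrow\infty$ as $r\downarrow0$, however slowly. There is a process $L$ with $\sigma=0$, $m(x)=O(x^{1-\alpha})$ and $G=O(G^*)$ for which $D^-=\emptyset$ almost surely.
\end{proposition}

\begin{remark}
{\rm Take $G^*(r)=o(\log(1/r))$, and let $\check\nu$ be the reflection of the L\'evy measure of this process. By Corollary~\ref{cor}, both $(\nu+\check\nu)/2$ and $\nu+\check\nu$ give $D\neq\emptyset$. So no condition on $\bar\nu$ alone characterizes $D\ne\emptyset$ among all pure jump processes. Neither does any condition which, like \eqref{FV}, is inherited by smaller L\'evy measures. We do not have an exact test for $D\cap E\ne\emptyset$ when \eqref{frost} holds and \eqref{B} fails.}
\end{remark}

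\section{The proofs}

We first prove that (c) is necessary in both theorems, and then that it is sufficient. The letter $C$ denotes constants which may change from line to line.

For $k\ge1$ put $x_k:=2^{-k}$, $r_k:=x_k^\alpha$, $n_k:=\bar\nu(x_k)$ and
$$h_k:=\min\{r_k,1/n_k\},\qquad w_k:=x_kh_k^d,\qquad g_k:=w_kn_k,\qquad G_k:=g_1+\dots+g_k .$$
Since $x_kr_k^d=r_k$, we have $g_k=\min\{r_kn_k,(r_kn_k)^{1-d}\}$ and
\begin{equation}\label{basic}
h_k\le w_k\le r_k\le(1+g_k)w_k,\qquad w_{k+1}\le w_k/2 .
\end{equation}
Moreover $h_k=w_k=r_k$ if $g_k\le1$. Splitting \eqref{defG} at the points $x_k$ and using the monotonicity of $\bar\nu$ gives
\begin{equation}\label{GG}
G(r_k)\le3G_k,\qquad G_k\le6G(r_{k+1}).
\end{equation}
Thus $G$ is bounded if and only if $\sum r_kn_k<\infty$, which is the integral condition in \eqref{FV}. With $\Phi(r):=\sup_t\mu([t,t+r])$ we have $\Phi(r_k)\le4\Phi(r_{k+1})$. Hence \eqref{frost} holds for every $c$ if and only if
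\begin{equation}\label{frost2}
\sup_ke^{cG_k}\Phi(r_k)<\infty\quad\text{for every }c>0 .
\end{equation}

A jump $x$ has \emph{level} $k$ if $x_k<|x|\le2x_k$. Let $\lambda_k$ be the rate of these jumps and $L_k$ their compensated sum, and put
$$a_k:=r_k\lambda_k,\qquad m_k:=m(x_k)-m(2x_k).$$
If $A$ is bounded and $N_k$ is the cardinality of a maximal $r_k$-separated subset of $A$, then
\begin{equation}\label{cover}
N_kr_k\le|A^{(r_k)}|,\qquad|A^{(v)}|\le4N_kv\quad(v\ge r_k).
\end{equation}
So \eqref{thin} means that $\sum_kN_ka_k<\infty$.

To remove the memory of $M_d$, we test $L$ against localized functions. Fix a smooth $\varphi:\bR\to[0,1]$ with support in $(-1,0)$ and $\varphi=1$ on $[-3/4,-1/4]$. Put
$$\xi(s,h):=\int\varphi\Big(\frac{v-s}h\Big)L(\dd v)=-\int\varphi'(v)L(s+hv)\,\dd v .$$
This is continuous in $s$ and depends only on the increments of $L$ in $(s-h,s)$. Call $t$ \emph{calm} if
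\begin{equation}\label{calm}
\sup\big\{h^d|\xi(s,h)|:\ t-\rho\le s-h<s\le t\big\}=o(\rho),\qquad\rho\downarrow0 .
\end{equation}

\begin{lemma}\label{lem-calm}
(a) Almost surely, every $t\in D^-$ is calm.\\
(b) $P(|\xi(s,h_k)|>x_k/2)\ge h_kn_k/4$.\\
(c) If $\sigma>0$, then almost surely there is no calm point.
\end{lemma}

\begin{proof}
(a) Fix $\theta\in(1/2,1-d)$. Almost surely $|L(v)|=O(|v|^\theta)$ at infinity. Hence the integral in \eqref{defM}, even with absolute values inside, is $O(1+|t|)$. Let $\psi$ be the second derivative of $u\mapsto\Gamma(1-d)^{-1}\int_u^\infty(v-u)^{-d}\varphi(v)\,\dd v$. It vanishes on $[0,\infty)$, is $O(|u|^{-2-d})$ at $-\infty$, and satisfies $\int\psi(u)\,\dd u=\int u\psi(u)\,\dd u=0$. The Beta integral gives $\Gamma(d)^{-1}\int\psi(u)(u-v)_+^{d-1}\dd u=-\varphi'(v)$. By Fubini's theorem and scaling,
\begin{equation}\label{invert}
h^d\xi(s,h)=\int\psi(u)M_d(s+hu)\,\dd u .
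\end{equation}
If $t\in D^-$, we may subtract the left tangent at $t$ from $M_d$ in \eqref{invert}. The difference at $t-v$, $v\geq 0$, has modulus at most $v\,\omega(v)$, where $\omega$ is bounded and increasing with $\omega(0+)=0$. The supremum in \eqref{calm} is then at most
$$\rho\int|\psi(u)|(1+|u|)\,\omega\big(\rho(1+|u|)\big)\,\dd u=o(\rho).$$

(b) The number of jumps of modulus greater than $x_k$ in the middle half of $(s-h_k,s)$ is Poisson with mean $q=h_kn_k/2\le1/2$. Let $\xi'$ be $\xi(s,h_k)$ minus the sum of these jumps. It is independent of them. We have $|\xi(s,h_k)|>x_k/2$ if $|\xi'|\le x_k/2$ and there is exactly one such jump, and also if $|\xi'|>x_k/2$ and there is none. So the probability is at least $qe^{-q}\ge q/2$.

(c) We follow Dvoretzky, Erd\H os and Kakutani~\cite{DEK}. The Gaussian part gives $P(|\xi(s,h)|\le h^{1-d})\le Ch^{1/2-d}$. Fix an integer $n>1/(1/2-d)$ and a bounded interval. If it contains a calm point, then for all small $h$ the inequality $|\xi(s,h)|\le h^{1-d}$ holds at the $n$ points $s\in h\mathbb Z$ preceding it. For given $h$, such a run exists with probability at most $Ch^{-1+n(1/2-d)}$, which tends to zero.
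\end{proof}

The next proof builds a random covering from the variables $\xi$ and stops at the first uncovered point. For coverings by independent intervals this stopping argument is due to Janson~\cite{Ja} and Kahane~\cite{Ka}.

\begin{proof}[Proof of Theorem~\ref{thm-some}, (b) $\Longrightarrow$ (c)]
We use only that $E$ contains a calm point with probability greater than some $p>0$. Then $\sigma=0$ by Lemma~\ref{lem-calm}(c). We may assume $G_k\to\infty$, since otherwise any $\mu$ will do.

\emph{Step 1: a deterministic rate.} Say that $t$ passes the test $(k,K)$ if $|\xi(s,h_k)|\le x_k/2$ for all $s\in[t-Kw_k,t]$. Since $h_k\le w_k=x_kh_k^d$, a calm point passes this test for each fixed $K$ and all large $k$. By continuity of $P$ from below we can choose $j_1<j_2<\dots$ successively with the following property. For each $n$, with probability greater than $p$, some calm $t\in E$ passes all tests $(k,i)$ with $i\le n$ and $k\ge j_i$.

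Hence there are $k_0$ and $K_k\uparrow\infty$ such that, for each $N$, with probability at least $p$ some $t\in E$ passes $(k,K_k)$ for all $k_0\le k\le N$. By decreasing the $K_k$ and increasing $k_0$ we may assume
$$6\le K_k\le G_k,\qquad K_{k+1}\le\tfrac43K_k\qquad(k\ge k_0).$$
Then $\ell_k:=K_kw_k$ satisfies $\ell_{k+1}\le\frac23\ell_k$.

\emph{Step 2: the covering.} Fix $N$. For $k_0\le k\le N$ take Poisson processes of ``$k$-marks'' on $\bR$ with rate $1/h_k$, independent of each other and of $L$. A $k$-mark $s$ is \emph{active} if $|\xi(s,h_k)|>x_k/2$, and it then covers $[s,s+\ell_k)$. Let $\tau$ be the least uncovered point of $E$, or $\infty$ if there is none. It is a stopping time for the filtration $(\cF_s)$ of the marks and the increments of $L$. By Step~1, $P(\tau<\infty)\ge p$.

Fix $t\in\bR$, $k_0\le n\le N$ and $0\le r\le w_n$. Let $j\ge n$ be the largest $k\le N$ with $\frac23\ell_k\ge r$. Let $U$ be the event that $t$ is uncovered, so that $P(U)>0$. Let $U_r$ be the event that, for all $k$, no $k$-mark $s>t-r+h_k$ covers $t$. It depends only on the marks and increments in $(t-r,t]$.

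The intervals $(t-\ell_k,t-\frac23\ell_k]$, $k_0\le k\le j$, are disjoint from each other and from $(t-r,t]$. The $k$-th contains at least $\ell_k/(12h_k)$ disjoint intervals of length $2h_k$. By Lemma~\ref{lem-calm}(b), the right half of each of these contains an active $k$-mark with probability at least $(1-e^{-1})h_kn_k/4\ge h_kn_k/8$. These events are independent, and each implies that $t$ is covered. Thus
\begin{equation}\label{upper}
P(U)\le P(U_r)\exp\Big(-\frac1{96}\sum_{k=k_0}^jK_kg_k\Big).
\end{equation}

Now suppose $\tau=t-r$. No mark $s\le\tau$ covers $t$, as it would also cover $\tau$. So $U$ occurs if $U_r$ does and, for each $k$ with $2\ell_k>r$, there is no $k$-mark in $(\tau,\tau+\min\{h_k,r\}]$. These requirements are independent. The strong Markov property gives
\begin{equation}\label{lower}
P(U\mid\cF_\tau)\ge P(U_r)\exp\Big(-\sum_{k:\,2\ell_k>r}\min\{1,r/h_k\}\Big).
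\end{equation}
In this sum at most three terms have $k>j$. The terms with $k\le j$ and $g_k\ge1$ contribute at most $G_j$. For the other terms $h_k=w_k\ge2^{j-k}r/K_j$, so they contribute at most $2K_j\le2G_j$.

Since $K_k\to\infty$ and $j\ge n$, \eqref{upper} and \eqref{lower} show that, for every $c>0$,
$$P(U\mid\cF_\tau)\ge C_c^{-1}e^{cG_n}P(U)\qquad\text{on }\{t-w_n\le\tau\le t\},$$
with $C_c$ independent of $t$, $n$ and $N$. Taking expectations yields
$$P(t-w_n\le\tau\le t)\le C_ce^{-cG_n}.$$
Let $\mu$ be a weak limit point, as $N\to\infty$, of the laws of $\tau$ given $\tau<\infty$. It gives mass at most $p^{-1}C_ce^{-cG_n}$ to open intervals of length $w_n$. By \eqref{basic}, $\Phi(r_n)\le(3+G_n)p^{-1}C_ce^{-cG_n}$. This proves \eqref{frost2}.
\end{proof}

The category argument in the next proof is standard for limsup random fractals, see \cite{KPX}. Integral tests combined with countable decompositions, as in (c), appear for dynamical random walks in \cite{KLM}.

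\begin{proof}[Proof of Theorem~\ref{thm-all}, necessity of (c)]
Suppose (c) fails. We show that almost surely $E$ contains a point which is neither calm nor a jump time. This rules out (a), (a'), (b) and (b'). If \eqref{FV} fails, any fixed point of $E$ will do, by the preceding proof applied to a singleton.

So assume \eqref{FV}. Then $a_k\to0$. Also $0\in D$ almost surely by \cite{BLS}, so Lemma~\ref{lem-calm}(a) gives
$$q_n:=\sup_{k\ge n}P\big(|\xi(0,r_k)|>x_k/2\big)\longrightarrow0 .$$
Remove from $E$ all open intervals $I$ with rational endpoints for which $E\cap I$ is a countable union of sets satisfying \eqref{thin}. The remaining compact set $E'$ is non-empty, and no non-empty portion $E'\cap I$ satisfies \eqref{thin}. By \eqref{FV}, $E'$ therefore has no isolated points. The sets
$$O_n:=\{s\in E':\ |\xi(s,r_k)|>x_k/2\text{ for some }k\ge n\}$$
are relatively open and decrease with $n$.

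Fix a portion $E'\cap I\neq\emptyset$. For $k\ge n$ and $s$ in a maximal $r_k$-separated subset of it, consider the jumps of level $k$ in $[s-\frac34r_k,s-\frac14r_k]$. These regions of the time--size plane are disjoint, and their intensities $a_k/2$ have an infinite sum. Given $b>0$ and $n$ large, select finitely many of them with total intensity in $[b,b+1]$. They contain a jump with probability at least $1-e^{-b}$.

Such a jump contributes a term of modulus greater than $x_k$ to the corresponding $\xi(s,r_k)$. By Mecke's formula, the expected number of these jumps for which the rest of $\xi(s,r_k)$ has modulus greater than $x_k/2$ is at most $(b+1)q_n$. Hence
$$P(O_n\cap I=\emptyset)\le e^{-b}+(b+1)q_n .$$
The left side increases with $n$. Letting $n\to\infty$ and then $b\to\infty$ shows that it is zero. So almost surely every $O_n$ is dense in $E'$, and $\bigcap_nO_n$ is uncountable by Baire's theorem. None of its points is calm, since $x_kr_k^d=r_k$, and only countably many are jump times.
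\end{proof}

We turn to sufficiency and assume $\sigma=0$ from now on. For a function $y$ put $y^t(s):=y(t+s)-y(t)$ and
$$Jy(u):=\int_\bR\big[(u-s)_+^{d-1}-(-s)_+^{d-1}\big]y(s)\,\dd s,\qquad Sy:=(d-1)\int_{-\infty}^0|s|^{d-2}y(s)\,\dd s .$$
Then $\Gamma(d)M_d=JL$. The kernel of $J$ has integral zero, so $Jy(t+u)-Jy(t)=Jy^t(u)$. If $y$ has locally finite variation, is $O(|s|)$ at zero and is $O(|s|^\theta)$ at infinity, then $Sy=\int_{-\infty}^0|s|^{d-1}y(\dd s)$.

Fix $\delta\in(0,d)$ so small that
$$\kappa:=1-2d-2\delta>0,\qquad\beta:=\frac{1-\delta}{d+1/2}>\frac{4-2d}3 .$$
This is possible because $(4-2d)(2d+1)<6$. Note that $1<\beta<2$. Put $\pi(u):=\min\{|u|,1/|u|\}^\delta$ and
$$\|y\|_k:=\sup_{s\ne0}\frac{|y(s)|}{|s|^{1-d}\pi(s/r_k)} .$$
Call $y$ \emph{$(k,\eps)$-small} if $Sy$ exists and
$$\Big|\frac{Jy(u)}u-\One_{\{|u|\le r_k\}}Sy\Big|\le\eps\big(\pi(u/r_k)+\pi(u/w_k)\big)\qquad\text{for all }u\ne0 .$$
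This property is additive in the pair $(y,\eps)$.

\begin{lemma}\label{lem-sum}
Let $\cK$ be a set of levels. Almost surely the following holds for all $t$. If $L_k^t$ is $(k,\eps_k)$-small for $k\in\cK$, with $\eps_k\to0$, and if $\sum_{k\in\cK}SL_k^t$ converges, then $J\sum_{k\in\cK}L_k$ is differentiable at $t$.
\end{lemma}

\begin{proof}
By Doob's inequality on dyadic intervals, $\sum_{k\in\cK}L_k$ converges in probability in the norm $\sup_s|y(s)|(1+|s|)^{-\theta}$. So it converges almost surely along a subsequence, and $J$ may be applied termwise along that subsequence. As $r_k$ and $w_k$ decrease at least geometrically, $\sum_k(\pi(u/r_k)+\pi(u/w_k))$ is bounded uniformly in $u$. Each term tends to zero with $u$. Hence the difference quotient at $t$ equals $\sum_{k\in\cK,\,r_k\ge|u|}SL_k^t+o(1)$.
\end{proof}

\begin{lemma}\label{lem-norm}
With $C$ depending only on $d$ and $\delta$, the following hold.\\
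(a) If $\|y\|_k<\infty$, then $|Sy|\le C\|y\|_k$ and $y$ is $(k,C\|y\|_k)$-small.\\
(b) If $A\ge1$ and $|y(s)|\le|m_k|\min\{|s|,Ar_k\}$, then $\|y\|_k\le A|m_k|r_k^d\le2Aa_k$.\\
(c) Let $y$, with $y(0)=0$, be a compensated Poisson sum of jumps of level $k$. Suppose their intensity is at most $2\,\dd s\,\nu(\dd x)$ and vanishes for $|s|\le b$, where $b\ge r_k$. Then $\bE\|y\|_k^2\le Ca_k(b/r_k)^{-\kappa}$.
\end{lemma}

\begin{proof}
(a) By scaling take $r_k=1$ and $\|y\|_k=1$. The range $|s|\le2|u|$ contributes $O(|u|\pi(u))$ to $Jy(u)$. For $s<-2|u|$ the kernel equals $u(d-1)|s|^{d-2}+O(u^2|s|^{d-3})$. Since $\int_{|u|}^\infty s^{-2}\pi(s)\,\dd s\le C\pi(u)/|u|$, we get
$$\frac{Jy(u)}u=(d-1)\int_{-\infty}^{-2|u|}|s|^{d-2}y(s)\,\dd s+O(\pi(u)).$$
The integrand is bounded by $\pi(s)/|s|$. This function is integrable. Its integral is $O(\pi(u))$ over $|s|\le2|u|$ if $|u|\le1$, and over $|s|\ge2|u|$ if $|u|>1$.

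(b) This follows from $\delta<d$, $\delta<1-d$ and $|m_k|\le2x_k\lambda_k$.

(c) By Doob's inequality, the range $v<|s|\le2v$ contributes at most $Cx_k^2\lambda_kv^{2d-1}(v/r_k)^{2\delta}=Ca_k(v/r_k)^{-\kappa}$. Sum over $v=2^jb$, $j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}, sufficiency of (c)]
Condition \eqref{thin} passes to closures. To prove (a) and (b) we may thus assume that $E$ itself satisfies it. Let $E_k$ be a maximal $r_k$-separated subset of $E$, with $N_k$ points, so that $\sum N_ka_k<\infty$. Put $U_k:=E^{(2r_k)}$.

By \eqref{cover} and the Borel--Cantelli lemma, for large $k$ there is no jump of level $k$ in $U_k$. Then $L_k=y_k+z_k$, where $y_k$ is the compensated sum of the jumps of level $k$ outside $U_k$, and $z_k(s)=-m_k\int_0^s\One_{U_k}(v)\,\dd v$. Lemma~\ref{lem-norm}(b) gives the summable bound $\|z_k^t\|_k\le16N_ka_k$ for all $t$.

For $t\in E$ choose $t_0\in E_k$ with $|t-t_0|\le r_k$. Then $y_k^t$ vanishes on $[-2r_k,2r_k]$ and equals $y_k^{t_0}(\cdot+t-t_0)$. So $\|y_k^t\|_k\le C\|y_k^{t_0}\|_k$. By Lemma~\ref{lem-norm}(c),
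$$\bE\sup_{t\in E}\|y_k^t\|_k^2\le CN_ka_k ,$$
and these suprema tend to zero almost surely.

It remains to sum the functions $Sy_k^t=\int(t-s)_+^{d-1}y_k(\dd s)$, which are continuous in $t\in E$. We use the familiar representation of monotone functions as mixtures of indicators. Put $c(s):=\dist(s,E)^{d-1}$ and give each jump an independent label $v$, uniform on $(0,1)$. The sets of pairs $(s,v)$
$$A_t:=\{s<t\},\qquad A_t':=\{s<t,\ v\,c(s)>(t-s)^{d-1}\}$$
increase with $t$. For $t\in E$ and $s\notin E$ we have $(t-s)_+^{d-1}=c(s)\int_0^1(\One_{A_t}-\One_{A_t'})\,\dd v$. Hence $\sum_{k=p}^qSy_k^t$ is the conditional expectation, given $L$, of the difference of two martingales in $t$. These are the compensated Poisson integrals of $x\,c(s)$ over $A_t$ and over $A_t'$, restricted to the jumps of $y_p,\dots,y_q$. By the inequalities of Jensen and Doob,
$$\bE\sup_{t\in E}\Big|\sum_{k=p}^qSy_k^t\Big|^2\le C\sum_{k=p}^qx_k^2\lambda_k\int_{\bR\setminus U_k}c(s)^2\,\dd s\le C\sum_{k=p}^qN_ka_k .$$
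Here the integral was bounded by $CN_kr_k^{2d-1}$, using \eqref{cover} at the distances $2^jr_k$. So the series of independent $C(E)$-valued variables converges in probability, and by the It\^o--Nisio theorem almost surely.

By Lemmas~\ref{lem-sum} and~\ref{lem-norm}(a), almost surely $J\sum_{k\ge n}L_k$ is differentiable at every point of $E$ once $n$ is large. The rest of $L$ is a compensated compound Poisson process, so its paths are piecewise affine. Its image under $J$ is differentiable from the left everywhere, and differentiable off the jump times. This proves (a) and (b).

If $|E|=0$, then almost surely $E$ contains no jump time. If $|E|>0$, then (c) forces $\nu(\bR)<\infty$, and $E$ contains no jump time with positive probability. This gives (a') and the last assertion.
\end{proof}

To construct a point of differentiability we shall condition the noise near that point. If $a_k\leq1$, we can afford to remove all jumps of level $k$ within a distance of order $r_k$. If $a_k$ is large, this is too expensive. We then remove them from a shorter interval and keep the remaining fluctuations in a slowly widening tube. For $T\ge1$ put
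$$H(s):=\min\{(|s|/T)^\beta,|s|\},\qquad R:=T^{\beta/(\beta-1)}\ge T^2 .$$
The two expressions defining $H$ agree at $|s|=R$, and
\begin{equation}\label{R}
R^{d-1/2}=T^{-1}(T/R)^\delta .
\end{equation}
Say that $y$ \emph{lies in the $T$-tube} if $y=0$ on $[-T,T]$ and, for all $s$,
$$|y(s)|\le H(s)^{1/2},\qquad|Y(s)|\le H(s)^{3/2},\qquad\text{where }Y(s):=\int_0^sy(v)\,\dd v .$$
The constants in the next two lemmas depend only on $d$ and $\delta$.

\begin{lemma}\label{lem-tube}
If $y$ lies in the $T$-tube, then $|Sy|\le CR^{d-1/2}$. Moreover, for every $a\in[1,R]$,
$$\Big|\frac{Jy(u)}u-\One_{\{|u|\le a\}}Sy\Big|\le\frac CT\,\pi(u/T),\qquad u\neq0 .$$
\end{lemma}

\begin{proof}
Let $I(v):=\int_v^\infty s^{d-3}H(s)^{3/2}\dd s$. Since $d-3+3\beta/2>-1$, and by \eqref{R},
\begin{equation}\label{I}
I(v)\le C\max\{v,R\}^{d-1/2}\le CT^{-1}\pi(v/T),\qquad v\ge1/2 .
\end{equation}
Integration by parts gives $|Sy|\le CI(T)\le CR^{d-1/2}$.

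Let $|u|\le T/2$. Only $s<-T$ contributes to $Jy(u)-uSy$, and there the corresponding kernel has derivative $O(u^2|s|^{d-4})$. Integration by parts gives $|Jy(u)-uSy|\le Cu^2I(T)/T\le Cu^2/T^2$.

Let $|u|>T/2$ and $\eta:=H(2u)\le2|u|$. By parts, the range $s<-2|u|$ contributes at most $C|u|^{d-1}\eta^{3/2}+C|u|I(2|u|)$ to $|Jy(u)|$. The rest is the difference of the integrals $\int_{-2|u|}^v(v-s)^{d-1}y(s)\,\dd s$ for $v=u$ and $v=0$. Each is $O(\eta^{d+1/2})$: use $|y|\le\eta^{1/2}$ within distance $\eta$ of $v$, and integrate by parts with $|Y|\le\eta^{3/2}$ elsewhere. Since $\eta^{d+1/2}\le(2|u|/T)^{1-\delta}$, we get $|Jy(u)/u|\le CT^{-1}\pi(u/T)$.

This is the assertion with $T/2$ in place of $a$. Changing the threshold affects only $1/2\le|u|\le R$, where $|Sy|\le CT^{-1}\pi(u/T)$ by \eqref{I}.
\end{proof}

\begin{lemma}\label{lem-prob}
Let $y$ be a compensated Poisson sum with intensity $f(s)\,\dd s\,\vartheta(\dd x)$, where $\vartheta$ is a probability measure on $\{1<|x|\le2\}$. Suppose $1\le f(s)\le2$ for $T<|s|\le R$, and $f(s)=0$ otherwise. Then $y/C_0$ lies in the $T$-tube with probability at least $e^{-C_0T}$, for a suitable constant $C_0$.
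\end{lemma}

\begin{proof}
The two half-lines are independent, and $y$ is constant beyond $R$. So it suffices to obtain the bounds on $[T,R]$, and we may redefine $f=1$ beyond $R$. For a constant $A$ to be chosen, put $s_0:=T$, $l_n:=AH(s_n)$ and $s_{n+1}:=s_n+l_n$. The independent processes
$$X_n(v):=l_n^{-1/2}\big(y(s_n+l_nv)-y(s_n)\big),\qquad0\le v\le1,$$
are centered and have independent increments. Their jumps are bounded by $2A^{-1/2}$, and their variance functions have derivatives in $[1,8]$. We claim that for some $A$ and $p_0>0$, for every such process $X$ and all $\zeta,\zeta'\in[-1,1]$,
\begin{equation}\label{step}
P\Big(\sup|X|<4,\ \ |\zeta+X(1)|<1,\ \ \Big|\zeta'+\zeta+\int_0^1X(v)\,\dd v\Big|<1\Big)\ge p_0 .
\end{equation}
Otherwise the probability tends to zero along a sequence with $A\to\infty$. Pass to a subsequence on which $\zeta$, $\zeta'$ and the variance functions converge. By the functional central limit theorem, $X$ converges to a Brownian motion with a deterministic bi-Lipschitz time change. The support of this limit consists of all continuous functions vanishing at zero. The parabola $-\zeta v-(6\zeta'+3\zeta)v(1-v)$ satisfies the three strict inequalities in \eqref{step}. This contradicts the portmanteau theorem and proves the claim.

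Apply \eqref{step} successively with $\zeta=l_n^{-1/2}y(s_n)$ and $\zeta'=l_n^{-3/2}Y(s_n)$. These start at zero and remain in $[-1,1]$, because $l_n$ increases. On $[s_n,s_{n+1}]$ we obtain $|y|\le5l_n^{1/2}$ and $|Y|\le6l_n^{3/2}$. On the same interval $H(s_n)\le H\le(1+A)^2H(s_n)$. So the required bounds hold, and the number of steps up to $R$ is at most $1+C\int_T^R\dd s/H(s)\le CT$.
\end{proof}

If \eqref{FV} holds, then any fixed point of $E$ lies in $D$ almost surely. So assume that $\sum a_k=\infty$, and hence $G_k\to\infty$. Call level $k$ \emph{heavy} if $a_k>1$ and \emph{light} otherwise. Each heavy level forms a block by itself. The light levels are grouped, in increasing order, into finite blocks with $1\le\sum a_k\le2$. This may leave a remainder of light levels with $\sum a_k\le1$.

There are infinitely many blocks $B_1,B_2,\dots$, which we order by their least elements $k_1<k_2<\dots$. Put $c_i:=g_{k_i}$ for a heavy block and $c_i:=1$ for a light one. We have $g_k\ge a_k^{1-d}>1$ on heavy levels and $g_k\ge a_k$ on light ones. At most one of $B_1,\dots,B_i$ extends beyond $k_i$. Therefore
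\begin{equation}\label{cost}
i\le c_1+\dots+c_i\le1+G_{k_i}.
\end{equation}

\begin{lemma}\label{lem-block}
Assume \eqref{B}. For each $\eps>0$ there is $C_\eps\geq1$ with the following property. For every $i\ge C_\eps$ there are numbers $W_k$, $k\in B_i$, with
\begin{equation}\label{W}
r_k\le W_k\le r_{k_i}e^{C_\eps(1+G_{k_i})},\qquad\sum_{k\in B_i}a_k(W_k/r_k)^{-\kappa}\le2^{1-\kappa i},
\end{equation}
such that $P(A_i^+)$ and $P(A_i^-)$ are at least $e^{-C_\eps c_i}$. Here $z_k$ denotes $L_k$ stopped at $\pm W_k$, and $A_i^\pm$ is the event that\\
(i) $z_k$ is $(k,\eps)$-small for all $k\in B_i$;\\
(ii) all partial sums of $(Sz_k)_{k\in B_i}$ have modulus at most $\eps$;\\
(iii) $\pm\sum_{k\in B_i}Sz_k\ge0$.
\end{lemma}

\begin{proof}
\emph{Step 1: parameters.} Let $K\ge1$ be a large constant, to be chosen in terms of $\eps$. For light $k$ put $\rho_k:=b_k:=Kr_k$. For heavy $k$ put
$$T:=K\min\{a_k,g_k\},\qquad R:=T^{\beta/(\beta-1)},\qquad\rho_k:=T/\lambda_k,\qquad b_k:=R/\lambda_k .$$
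Then $T\ge Ka_k^{1-d}$ and $R\ge T^2\ge Ka_k$. In both cases
\begin{equation}\label{par}
\rho_k\le Kr_k\le b_k,\qquad\sum_{k\in B_i}\lambda_k\rho_k\le2Kc_i,\qquad\sum_{k\in B_i}a_k(b_k/r_k)^{-\kappa}\le2K^{-\kappa}.
\end{equation}
For the last inequality in the heavy case, \eqref{R} gives $a_k^{1+\kappa}R^{-\kappa}=a_k^{2(1-d-\delta)}T^{-2(1-\delta)}\le K^{-2(1-\delta)}$. Put $W_k:=2^ib_k$. Then \eqref{W} follows from \eqref{cost}, \eqref{par} and the bound $b_k/r_k\le(Kc_i)^{\beta/(\beta-1)}$.

\emph{Step 2: change of measure.} Let $f$ be even, equal to $0$ on $[0,1]$, to $2$ on $(1,2^{1/d}]$, and to $1$ beyond. Then
\begin{equation}\label{f}
\int_0^\infty s^{d-1}(f(s)-1)\,\dd s=0 .
\end{equation}
Let $i\ge1/d$. Define $P'$ by multiplying the intensity of level $k$ by $f(s/\rho_k)$, for each $k\in B_i$. Then
$$\bE\Big(\frac{\dd P'}{\dd P}\Big)^2=\exp\Big(\sum_{k\in B_i}\lambda_k\rho_k\int(f-1)^2\Big)\le e^{CKc_i}.$$
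By the Cauchy--Schwarz inequality it suffices to prove $P'(A_i^\pm)\ge e^{-CKc_i}$.

Write $z_k=z_k^{\rm dr}+z_k^{\rm in}+z_k^{\rm out}$. Here $z_k^{\rm in}$ and $z_k^{\rm out}$ are the $P'$-compensated sums of the jumps in $|s|\le b_k$ and in $b_k<|s|\le W_k$, and
$$z_k^{\rm dr}(s)=m_k\int_0^s\big(f(v/\rho_k)-1\big)\,\dd v .$$
By \eqref{f}, $Sz_k^{\rm dr}=0$. By Lemma~\ref{lem-norm}(b), $\|z_k^{\rm dr}\|_k\le2^{1/d}K|m_k|r_k^d$. Since $r_k^d=x_k^{\alpha-1}$, this tends to zero by \eqref{B}. So, once $K$ is fixed, $z_k^{\rm dr}$ is $(k,\eps/3)$-small for all large $i$.

\emph{Step 3: the inner part.} For light levels $z_k^{\rm in}=0$. For a heavy level apply Lemmas~\ref{lem-prob} and~\ref{lem-tube} to $y(s)=z_k^{\rm in}(s/\lambda_k)/x_k$, with $a=a_k$. Note that $x_k\lambda_k^{1-d}=a_k^{1-d}$. With $P'$-probability at least $e^{-C_0Kc_i}$ we obtain
\begin{equation}\label{in}
|Sz_k^{\rm in}|\le Cx_k\lambda_k^{1/2}b_k^{d-1/2},\qquad
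\Big|\frac{Jz_k^{\rm in}(u)}u-\One_{\{|u|\le r_k\}}Sz_k^{\rm in}\Big|\le C\,\frac{a_k^{1-d}}T\,\pi(u/\rho_k).
\end{equation}
If $T=Ka_k$, then $\rho_k=Kr_k$, and the last bound is at most $CK^{\delta-1}\pi(u/r_k)$. If $T=Kg_k$, put $q:=n_k/\lambda_k\ge1$. Then $a_k^{1-d}/T=q^{d-1}/K$ and $\rho_k=Kqw_k$, so the bound is at most $CK^{\delta-1}\pi(u/w_k)$. In either case $z_k^{\rm in}$ is $(k,\eps/3)$-small for large $K$.

\emph{Step 4: the outer part.} Under $P'$ the variable $X:=\sum_{k\in B_i}Sz_k^{\rm out}$ is a compensated Poisson integral, independent of the inner part. Since $W_k\geq2b_k$, its variance satisfies
$$\varsigma^2\asymp\sum_{k\in B_i}x_k^2\lambda_kb_k^{2d-1}=\sum_{k\in B_i}a_k(b_k/r_k)^{2d-1}\le2K^{-\kappa},$$
with constants depending only on $d$. In particular \eqref{in} gives $|Sz_k^{\rm in}|\le C_1\varsigma$, with $C_1$ independent of $K$ and $i$.

The integrand of $X$ is bounded by $\max_k2x_kb_k^{d-1}\le CK^{-1/2}\varsigma$. For a light block this uses $\sum a_k\ge1$, and for a heavy one $\lambda_kb_k\ge K$. So $X/\varsigma$ is asymptotically standard normal as $K\to\infty$, uniformly in $i$. Hence $P'(\pm X\ge C_1\varsigma)\ge2p_1$ for large $K$, where $p_1>0$ depends only on $C_1$.

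By Lemma~\ref{lem-norm}, \eqref{par} and Kolmogorov's inequality, the following holds outside an event of $P'$-probability at most $C\eps^{-2}K^{-\kappa}$. Each $z_k^{\rm out}$ is $(k,\eps/3)$-small, and the partial sums of $(Sz_k^{\rm out})_{k\in B_i}$ have modulus at most $\eps/2$. Choose $K$ so large that this probability is at most $p_1$ and $C_1\varsigma\le\eps/2$. Then $P'(A_i^\pm)\ge p_1e^{-C_0Kc_i}$ for all large $i$.
\end{proof}

We combine the blocks by a martingale and a size-biased measure of the kind introduced by Kahane and Peyri\`ere~\cite{KP}.

\begin{proof}[Proof of Theorem~\ref{thm-some}, (c) $\Longrightarrow$ (a)]
We may take $C_{1/n}$ increasing in $n$. By \eqref{frost2}, $-\log\Phi(r_k)/(1+G_k)\to\infty$. In view of \eqref{cost}, we can choose $\eps_i\in\{1,1/2,1/3,\dots\}$ decreasing to zero so slowly that, for all $i$ from some $i_0$ on,
\begin{equation}\label{slow}
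i\ge C_{\eps_i},\qquad5\,\Phi(r_{k_i})\exp\big(2C_{\eps_i}(1+G_{k_i})\big)\le e^{-i}.
\end{equation}
Apply Lemma~\ref{lem-block} to $B_i$ with $\eps=\eps_i$. Let $\cK:=\bigcup_{i\ge i_0}B_i$ and $L^\circ:=L-\sum_{k\in\cK}L_k$. The process $L^\circ$ satisfies \eqref{FV}. Let $\mathcal G_N$ be generated by $L^\circ$ and the levels in $B_{i_0},\dots,B_N$.

For $t\in E$ let $z_{k,t}$ be $L_k^t$ stopped at $\pm W_k$, and put
$$V_i(t):=\sum_{j=i_0}^i\sum_{k\in B_j}Sz_{k,t}.$$
Let $A_i(t)$ be the event $A_i^-$ for the processes $z_{k,t}$ if $V_{i-1}(t)\ge0$, and the event $A_i^+$ otherwise. Then
$$Z_N(t):=\prod_{i=i_0}^N\frac{\One_{A_i(t)}}{P(A_i(t)\mid\mathcal G_{i-1})},\qquad Z_N:=\int Z_N(t)\,\mu(\dd t)$$
are martingales with mean one.

Put $W^{(i)}:=\max_{k\in B_i}W_k$. Given $\mathcal G_{i-1}$, the $i$-th factors for $t$ and $t'$ are independent if $|t-t'|>2W^{(i)}$. In any case their product has conditional mean at most $\exp(C_{\eps_i}c_i)$. Consider the last $i\le N$ with $|t-t'|\le2W^{(i)}$. By \eqref{cost}, \eqref{W} and \eqref{slow},
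$$\bE Z_N^2\le1+\sum_{i\ge i_0}\Phi(4W^{(i)})\exp\big(C_{\eps_i}(1+G_{k_i})\big)\le1+\sum_{i\ge i_0}e^{-i}.$$
So $Z_N\to Z$ in $L^2$, and $P(Z>0)\ge(1+\sum_{i\ge i_0}e^{-i})^{-1}$.

Work on the product of the path spaces of $L^\circ$ and the $L_k$. Define a law $Q$ for the pair $(t,\omega)$ as follows. Draw $t$ from $\mu$ and, independently, $L^\circ$. Then draw the blocks successively, with $B_i$ conditioned on $A_i(t)$. Up to block $N$, the law $Q$ has density $Z_N(t)$ with respect to $\mu\otimes P$. Its second marginal is therefore $Z\,\dd P$, so Lemma~\ref{lem-sum} applies under $Q$. We claim that $t\in D$ holds $Q$-almost surely.

Under $Q$ all events $A_i(t)$ occur. So the step from $V_{i-1}(t)$ to $V_i(t)$ has length at most $\eps_i$ and is directed towards zero. If the sign of $V_i(t)$ is eventually constant, the sequence is eventually monotone and bounded. Otherwise it tends to zero. In both cases it converges. A partial sum of $\sum_{k\in\cK}Sz_{k,t}$ differs from the corresponding $V_i(t)$ by the tail of at most one light block. By (ii) of Lemma~\ref{lem-block}, this series converges too.

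For fixed $t$, the density $Z_N(t)$ depends only on the $z_{k,t}$. Hence under $Q$ the processes $y_k:=L_k^t-z_{k,t}$ are independent and have the same laws as under $P$ for fixed $t$. By Lemma~\ref{lem-norm}(c) and \eqref{W}, $\sum_{k\in\cK}\bE_Q\|y_k\|_k^2<\infty$. So $\|y_k\|_k\to0$, and the series $\sum Sy_k$ of independent centered variables converges, both $Q$-almost surely.

Lemmas~\ref{lem-sum} and~\ref{lem-norm}(a) now show that $J\sum_{k\in\cK}L_k$ is differentiable at $t$. So is $JL^\circ$, because $L^\circ$ satisfies \eqref{FV} and is independent of $t$. This proves the claim. Consequently $D\cap E\ne\emptyset$ holds $P$-almost surely on $\{Z>0\}$. Letting $i_0\to\infty$ gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For each $\eta>0$ there is $C_\eta$ such that
$$\min\{a,a^{1-d}\}\le a^{1-d}\le\eta+C_\eta\min\{a,a^{1-d}\},\qquad a\geq0.$$
Take $a=x^\alpha\bar\nu(x)$ and integrate against $\dd x/x$. This shows that the integral condition in \eqref{log} is equivalent to $G(r)=o(\log(1/r))$. Part (a) follows from Theorem~\ref{thm-some} and Remark~\ref{rem-point}.

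In case (b), Frostman's lemma and Theorem~\ref{thm-some} show that $D$ almost surely meets any given compact set of positive dimension. Let $0<q<\dim_HE$. Let $F$ be an independent dyadic fractal percolation set, with retention probability $2^{-q}$, in an interval containing $E$. By Hawkes' theorem (see \cite{MP}, Theorem~9.5), $\dim_H(E\cap F)>0$ with positive probability, while $F$ almost surely misses any given set of dimension less than $q$. By Fubini's theorem, for almost every path of $L$ the set $F$ meets $D\cap E$ with positive probability. Hence $\dim_H(D\cap E)\ge q$ almost surely.

If \eqref{FV} fails, then $P(t\in D)=0$ for each $t$, and so $|D|=0$ almost surely.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sharp}]
Let $\nu$ have mass $y_j^{-\alpha}$ at the point $y_j$, where $1>y_j\downarrow0$ rapidly. Then $m(x)=O(x^{1-\alpha})$ and $G(r)\le\#\{j:y_j^\alpha>r\}$. If the decrease is fast enough, we have $G=O(G^*)$ and $\sum_{i<j}y_i^{1-\alpha}=o(y_j^{1-\alpha})$. By Doob's inequality and the Borel--Cantelli lemma, we can also arrange that the compensated sum of the jumps smaller than $y_j$ is almost surely $o(y_j)$, uniformly on compact sets.

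Write $y=y_j$ and $r=y^\alpha$. Uniformly for $h\le r$ and $s$ in compact sets,
$$\xi(s,h)=\sum_{v:\,\Delta L(v)\ge y}\varphi\Big(\frac{v-s}h\Big)\Delta L(v)-\frac{yh}r\int\varphi+o(y),$$
and $1/2\le\int\varphi\le1$. Take any $t$. If a jump of size at least $y$ occurs at some $v\in[t-2r,t-r]$, then $\xi(v+r/4,r/2)\ge y/2-o(y)$. If not, then $\xi(t-r,r)\le-y/2+o(y)$. Since $yr^d=r$, the point $t$ is not calm. Now apply Lemma~\ref{lem-calm}(a).
\end{proof}

\section{Well-balanced fractional L\'evy processes}

With $\hat y(s):=y(-s)$, the well-balanced process of \cite{BLS}, Section~4, is given by
\begin{align}
\Gamma(d)N_d(t)&=\int_\bR\big[\sign(t-s)|t-s|^{d-1}+\sign(s)|s|^{d-1}\big]L(s)\,\dd s\nonumber\\
&=JL(t)-J\hat L(-t).\label{N}
\end{align}

\begin{theorem}
Theorems~\ref{thm-all} and~\ref{thm-some} and Corollary~\ref{cor} hold for $N_d$, with the statements about left derivatives omitted.
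\end{theorem}

\begin{proof}
Let $\psi$ be a constant multiple of the convolution of $|\cdot|^{-d}$ with $\varphi''$. It is $O(|u|^{-2-d})$ at both ends, and $\int\psi(u)\,\dd u=\int u\psi(u)\,\dd u=0$. The Fourier transforms of $|u|^{-d}$ and $\sign(u)|u|^{d-1}$ are non-zero multiples of $|z|^{d-1}$ and $\sign(z)|z|^{-d}$. So the constant can be chosen to give
$$\frac1{\Gamma(d)}\int\psi(u)\sign(u-v)|u-v|^{d-1}\,\dd u=-\varphi'(v).$$
Then \eqref{invert} holds with $N_d$ in place of $M_d$, and every point of differentiability of $N_d$ is calm. Both necessity proofs concern calm points only, so they apply unchanged.

Sufficiency in Theorem~\ref{thm-all} follows from \eqref{N}, by applying that theorem to $(L,E)$ and to $(\hat L,-E)$.

For sufficiency in Theorem~\ref{thm-some}, replace $Jy(u)$ by $Jy(u)-J\hat y(-u)$ and $Sy$ by $Sy+S\hat y$. The norms $\|\cdot\|_k$ and the tubes are invariant under reflection, so Lemmas~\ref{lem-sum}--\ref{lem-prob} remain valid. In Lemma~\ref{lem-block} the function $z_k^{\rm dr}$ is odd, so the new $S$ still vanishes on it. The variance of $X$ doubles, and the bound on its integrand is unchanged. The rest of the argument is the same.
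\end{proof}

\section{Fractionally integrated L\'evy processes}

The Riemann--Liouville integral
$$\cI^dL(t)=\frac1{\Gamma(d)}\int_0^t(t-s)^{d-1}L(s)\,\dd s$$
is defined for every L\'evy process. As in \cite{BLS}, Section~5, we compare it with $M_d$ by separating the large jumps.

\begin{theorem}
Let $L$ be any L\'evy process, $0<d<1/2$, and let $E\subset(0,\infty)$ be non-empty and compact. Then Theorems~\ref{thm-all} and~\ref{thm-some} hold with $\cI^dL$ in place of $M_d$.
\end{theorem}

\begin{proof}
Write $L=L^{(1)}+L^{(2)}$. Here $L^{(1)}$ consists of the Gaussian part and the compensated jumps of modulus at most one, and $L^{(2)}$ is an independent compound Poisson process with drift. Passing from $L$ to $L^{(1)}$ leaves $\sigma$, $m$ and \eqref{thin} unchanged, and alters $G$ by a bounded function. So the criteria for $L$ and $L^{(1)}$ coincide.

Let $M_d^{(1)}$ be driven by a two-sided extension of $L^{(1)}$. For $t>0$,
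$$\cI^dL(t)-M_d^{(1)}(t)=\cI^dL^{(2)}(t)-\frac1{\Gamma(d)}\int_{-\infty}^0\big[(t-s)^{d-1}-(-s)^{d-1}\big]L^{(1)}(s)\,\dd s .$$
The last term is smooth on $(0,\infty)$ by dominated convergence. The term $\cI^dL^{(2)}$ is differentiable from the left everywhere, and differentiable off the jump times of $L^{(2)}$. Thus $\cI^dL$ and $M_d^{(1)}$ have the same points of left differentiability in $(0,\infty)$, and the same points of differentiability apart from these jump times.

Conditionally on $L^{(1)}$, any given point is almost surely not a jump time of $L^{(2)}$. Hence the singular point found in the proof of Theorem~\ref{thm-all}, and the point of differentiability in Theorem~\ref{thm-some}(a), both serve for $\cI^dL$ as well. Statement (a') and the last assertion of Theorem~\ref{thm-all} follow from (a) and (c) as before.
\end{proof}

\end{document}
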